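\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\title{Flat sheaves with transfers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\La}{\Lambda}
\newcommand{\Ltr}{\Lambda_{\mathrm{tr}}}
\newcommand{\Ztr}{\mathbb{Z}_{\mathrm{tr}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}

\theoremstyle{definition}
\newtheorem{dfn}[subsection]{Definition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{ntn}[subsection]{Notation}
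\newtheorem{obs}[subsection]{Observation}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{rec}[subsection]{Recollection}
\newtheorem{thm}[subsection]{Theorem}

\begin{document}
\maketitle

\begin{abstract}
For a smooth scheme $X$ over any field and any nonzero coefficient ring $\La$, we show that tensoring with the presheaf with transfers $\Ltr(X)$ is exact only when $X$ has dimension zero. In positive dimension all its left derived functors are nonzero, even after Nisnevich or \'etale sheafification. With integral or rational coefficients, the flat Nisnevich sheaves with transfers are exactly the filtered colimits of sheaves represented by \'etale schemes.
\end{abstract}

\section{Introduction}

Let $k$ be a field and $\La$ a nonzero commutative ring. The tensor product of Voevodsky's motives is built from the tensor product of presheaves with transfers, which is the Day convolution \cite{Day} of the product of smooth $k$-schemes. The representable presheaves $\Ltr(X)$ are projective. For a convolution product, however, projective objects need not be flat: Lewis \cite{Lew} found counterexamples among the Mackey functors for compact Lie groups. Mazza, Voevodsky and Weibel \cite[Lecture 8]{MVW} leave open whether $\Ltr(X) \ot -$ is exact, and define the derived tensor product by resolving both variables.

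We settle this question for all $k$ and $\La$. Theorem \ref{main} says that $\Ltr(X)$ is flat, as a presheaf, a Nisnevich sheaf or an \'etale sheaf, if and only if $X$ is \'etale over $k$, and that otherwise it has infinite Tor-dimension. Theorem \ref{class} then finds all the flat Nisnevich sheaves with transfers when $\La$ is torsion-free as an abelian group: they are the filtered colimits of sheaves $\Ltr(E)$ with $E$ \'etale over $k$. In particular, flat resolutions do not exist in general. We do not classify the non-representable flat sheaves when $\La$ has torsion.

The obstruction is topological. If $\Ltr(X)$ were flat and $\dim X > 0$, the identity of a normal surface would factor, locally and by finite correspondences, through a smooth scheme. But over a trivially valued field the Berkovich space of a smooth variety is contractible, while that of a singular surface can contain an essential $2$-sphere. In Section \ref{degree} we turn this sphere into a numerical invariant, without using resolution of singularities. In Section \ref{flat} we deduce the two theorems. The second uses the universal property of Day convolution to carry the invariant to arbitrary sheaves.

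The contractibility is due to Berkovich \cite{Ber99}; see Thuillier \cite{Thu} for the trivially valued setting. The idea of treating correspondences as maps to symmetric powers is that of Suslin and Voevodsky \cite{SV}. The topology of Berkovich spaces has been related to motives by Vezzani \cite{Vez} and, over trivially valued fields of characteristic zero, by Molokov and Vologodsky \cite{MV}. We give direct proofs of the facts of this kind that we need. The closest earlier statement about flatness that we know is \cite[Proposition B.1]{Sug}, which asserts that the tensor product of Nisnevich sheaves with transfers is exact when $\La = \Q$. Theorem \ref{main} shows that this assertion is incorrect; see also Observation \ref{kan}.

\section{The degree of a point on a singular surface}\label{degree}

\begin{ntn}
Schemes are separated and of finite type over $k$, unless they are presented as the spectrum of a ring. If $Y$ is smooth and $Z$ is a closed subscheme of a smooth scheme, then $\Cor(Y, Z)$ is the free abelian group on the integral closed subschemes of $Y \times Z$ which are finite and surjective over a component of $Y$. The smooth schemes and these groups form the symmetric monoidal additive category $\Cor_k$ of \cite[Lecture 1]{MVW}.

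Let $\Omega$ be an algebraically closed field containing $k$. If $Z$ is affine, $f \in \OO(Z)$, and $\zeta = P_1 + \cdots + P_n$ is an effective cycle in $\Z[Z(\Omega)]$, we put
\[\chi^\zeta_f(t) = \prod_{j} (t - f(P_j)) \in \Omega[t].\]
\end{ntn}

\begin{rec}\label{fibres}
Given $\beta \in \Cor(Y, Z)$ and $Q \in Y(\Omega)$, we may extend scalars to $\Omega$ and compose with $Q$ to get a cycle
\[\beta(Q) \in \Z[Z(\Omega)].\]
It is supported on the points of $\beta$ over $Q$. This operation is compatible with composition, with products, and with the action of $\Aut(\Omega/k)$.

Suppose that $Y$ and $Z$ are affine, that $Y$ is connected, and that $\beta$ is effective of degree $n$ over $Y$. Then $\beta(Q)$ is a sum of $n$ points. Since $\OO(Y)$ is normal, every prime correspondence from $Y$ to $\A^1$ is cut out by a monic polynomial. So for $f \in \OO(Z)$, the correspondence $f \circ \beta$ is the divisor of a monic polynomial $\chi_f^\beta \in \OO(Y)[t]$. Restricting this divisor to $Q \times \A^1$ gives
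\begin{equation}\label{charpoly}
\chi_f^{\beta(Q)} = Q^* \chi^\beta_f.
\end{equation}
\end{rec}

For a commutative ring $S$, let $\M(S)$ be the set of multiplicative nonarchimedean seminorms $S \to [0,1]$. We write the value of $\nu \in \M(S)$ at $f$ as $|f|_\nu$. The set $\M(S)$ is closed in $[0,1]^S$, so it is a compact Hausdorff space; it is the Berkovich spectrum \cite{Ber90} of $S$ with the trivial norm. For an affine scheme $Y$ we abbreviate $\M(\OO(Y))$ to $\M(Y)$. We use the convention $0^0 = 1$.

\begin{lem}\label{contract}
If $Y$ is smooth, affine and connected, then $\M(Y)$ is contractible.
\end{lem}
\begin{proof}
Let $S = \OO(Y)$, and let $\partial_1, \dots, \partial_N$ generate the module of $k$-derivations of $S$. By formal smoothness there is a $k$-algebra map
\[S \to S[[t_1, \dots, t_N]], \qquad f \mapsto \sum_\alpha f_\alpha t^\alpha = f + \sum_i (\partial_i f) t_i + \cdots.\]
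If $f \neq 0$, then the $f_\alpha$ generate the unit ideal. Indeed, let $Q$ be a point of $Y$ over an algebraic closure $\ol{k}$. Evaluating coefficients at $Q$ gives a map which factors as
\[S \to \widehat{\OO}_{Y_{\ol{k}}, Q} \to \ol{k}[[t_1, \dots, t_N]].\]
The first arrow is injective because it is flat and $S$ is a domain. The second is a map of power series rings which is injective on cotangent spaces, so it is injective as well. Hence some $f_\alpha$ is nonzero at $Q$.

For $\nu \in \M(S)$ and $r \in [0,1]$, put
\[|f|_{H(\nu, r)} = \sup_\alpha |f_\alpha|_\nu \, r^{|\alpha|}.\]
Choose $n$ such that the $f_\alpha$ with $|\alpha| \leq n$ generate the same ideal as all the $f_\alpha$. The supremum is then attained among these finitely many indices, so it is continuous in $(\nu, r)$. It is multiplicative in $f$ for $r < 1$ by Gauss's lemma, and for $r = 1$ by continuity. Thus $H$ is a homotopy of self-maps of $\M(S)$. It starts at the identity, and by the previous paragraph it ends at the constant map whose value is the trivial norm.
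\end{proof}

Let $S$ be a $k$-subalgebra of $\Omega$ and let $Z$ be affine. We say that an effective cycle $\zeta = P_1 + \cdots + P_n$ in $\Z[Z(\Omega)]$ is \emph{defined over $S$} if $\chi_f^\zeta \in S[t]$ for all $f \in \OO(Z)$. In that case the $P_j$ have coordinates in the integral closure $\ol{S}$ of $S$ in $\Omega$. Every $\nu \in \M(S)$ extends to some $\ol{\nu} \in \M(\ol{S})$: choose a prime over the kernel of $\nu$, and extend the absolute value along the algebraic extension of residue fields. For $\rho > 0$, we write
\[\Big|\sum_i c_i t^i\Big|_{\nu, \rho} = \max_i |c_i|_\nu \, \rho^i.\]

\begin{lem}\label{multi}
If $\zeta$ is defined over $S$, then $\zeta_*(\nu) = \sum_j P_j^* \ol{\nu}$ is independent of the choice of $\ol{\nu}$ and defines a continuous map
\[\zeta_* : \M(S) \to \Sym^n \M(Z).\]
Moreover, $\zeta_*(\nu)$ is the unique point $\nu_1 + \cdots + \nu_n$ such that
\begin{equation}\label{gauss}
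\prod_j \max(\rho, |f|_{\nu_j}) = |\chi_f^\zeta|_{\nu, \rho} \qquad \text{for all } f \in \OO(Z) \text{ and } \rho > 0.
\end{equation}
\end{lem}
\begin{proof}
The point $\sum_j P_j^* \ol{\nu}$ satisfies \eqref{gauss} by Gauss's lemma. As $\rho$ varies, the left side of \eqref{gauss} determines the multiset of numbers $|f|_{\nu_j}$, and hence their sum. Distinct homomorphisms of multiplicative monoids $\OO(Z) \to \mathbb{R}$ are linearly independent, so these sums determine $\nu_1 + \cdots + \nu_n$. The left sides of \eqref{gauss} are therefore continuous functions which separate the points of the compact space $\Sym^n \M(Z)$, and they embed it in a product of real lines. The right sides are continuous in $\nu$, so $\zeta_*$ is continuous.
\end{proof}

We'll apply this to the surface $W \subset \A^3$ cut out by
\[f_0 = z^2 - xyz + x^4 y + x y^3.\]
It is finite flat of degree $2$ over the $(x,y)$-plane, with involution $\sigma(z) = xy - z$. The substitution
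\begin{equation}\label{subst}
x = uv, \qquad y = uv^2, \qquad z = u^2 v^3 w
\end{equation}
is invertible where $xy \neq 0$, and turns $f_0$ into $u^4 v^6 (w^2 - w + u + v)$. So $W$ is smooth where $xy \neq 0$. At a point of $W$ with $x = 0$ we have $z = 0$ and $\partial_x f_0 = y^3$, and at a point with $y = 0$ we have $z = 0$ and $\partial_y f_0 = x^4$. Thus, in every characteristic, $W$ is smooth away from the origin. By Serre's criterion it is normal.

\begin{ntn}\label{rings}
Fix a smooth scheme $V$ and a point $o \in V$; these are parameters, to be chosen in Section \ref{flat}. Let $R$ be a strict henselization of $\A^2 \times V$ at $(0, o)$, let $\kappa$ be its residue field, and put
\[B = R[z]/(f_0).\]
This is a strict henselization of $W \times V$, so it is a normal domain. From now on, $L$ is its fraction field, $\Omega$ is an algebraic closure of $L$, and $A$ is the integral closure of $B$ in $\Omega$. The ring $A$ is local because $B$ is henselian. Let $\iota \in W(B)$ be the tautological point.
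\end{ntn}

Since correspondences are finite and $A$ is integrally closed in $\Omega$, we have $\beta(Q) \in \Z[Z(A)]$ whenever $\beta \in \Cor(Y,Z)$ and $Q \in Y(A)$.

\begin{lem}\label{sphere}
There are continuous maps $g : S^2 \to \M(B)$ and $c : \M(W) \to S^2$ such that $c \circ \iota_* \circ g$ has degree $1$ and $c \circ (\sigma\iota)_* \circ g$ has degree $-1$.
\end{lem}
\begin{proof}
Restricting to the fibre over $o$ and completing gives a local map $R \to \kappa[[x,y]]$. The polynomial $w^2 - w + u + v$ has a root $w_0$ in the maximal ideal of $\kappa[[u,v]]$, and its other root $w_1 = 1 - w_0$ is a unit. Putting $w = w_i$ in \eqref{subst} gives two homomorphisms
\[j_0, j_1 : B \to \kappa[[u,v]], \qquad j_1 = j_0 \sigma.\]
For $(a,b) \in [0,1]^2$ and $f \in \kappa[[u,v]]$, let $|f|_{a,b}$ be the maximum of $a^m b^n$ over the monomials $u^m v^n$ occurring in $f$. Only the finitely many monomials of $f$ which are minimal for divisibility matter, so this is continuous in $(a,b)$. It is multiplicative in the interior of the square, hence everywhere. Pulling back along $j_i$ gives maps $g_i : [0,1]^2 \to \M(B)$.

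We claim that $g_0$ and $g_1$ agree on the boundary. If $ab = 0$, this holds because $j_0$ and $j_1$ agree modulo $uv$. Suppose that $a = 1$ and $0 < b < 1$, so that the seminorm is $b^{\ord_v}$. An element of $B$ is sent by $j_i$ to $f + f' w_i$, where $f$ and $f'$ do not depend on $i$ and lie in
\[\kappa[[uv, uv^2]] \subset \kappa[u][[v]].\]
The reduction of $w_i$ modulo $v$ is a root of $w^2 - w + u$, so it is not in $\kappa(u)$. The leading terms of $f$ and $f' w_i$ therefore cannot cancel, and
\[\ord_v(f + f' w_i) = \min(\ord_v f, \ord_v f')\]
for both values of $i$. The case $b = 1$, $0 < a < 1$ is the same, using $\kappa[[uv, uv^2]] \subset \kappa[v][[u]]$. The corner $(1,1)$ follows by continuity. So $g_0$ and $g_1$ glue to a map $g$ on the double of the square, which is a $2$-sphere.

Next, consider the open set
\[O = \{\, |x|^2 < |y| < |x|, \ |z| < |xy| \,\} \subset \M(W).\]
Regard $S^2$ as the one-point compactification of $(0,1)^2$. Define $c$ on $O$ to be
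\[(|u|, |v|) = (|x|^2/|y|, \, |y|/|x|),\]
and send the complement of $O$ to infinity. For continuity, we must show that $c^{-1}(K)$ is closed in $\M(W)$ for each compact $K \subset (0,1)^2$. Choose $\epsilon < 1$ with $K \subset (0, \epsilon]^2$. The condition that $(|x|, |y|) = (ab, ab^2)$ for some $(a,b) \in K$ is closed. Where it holds, $w = z/xy$ satisfies
\[|w| \, |1 - w| = |u + v| \leq \epsilon,\]
so $|w| < 1$ is equivalent to the closed condition $|z| \leq \epsilon |xy|$. This proves that $c$ is continuous.

In the interior of the square we have $|w_0|_{a,b} < 1$ and $|w_1|_{a,b} = 1$. Hence $c \circ \iota_* \circ g$ is the identity on the interior of the first square and is constant on the second, and it has degree $1$ for a suitable orientation. Replacing $\iota$ by $\sigma \iota$ exchanges the two squares, which reverses the orientation.
\end{proof}

Let $\zeta$ be an effective cycle of $n$ points on $W$ which is defined over $B$. The composite
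\[S^2 \xrightarrow{g} \M(B) \xrightarrow{\zeta_*} \Sym^n \M(W) \xrightarrow{\Sym^n c} \Sym^n S^2\]
has a class $\deg \zeta$ in $\pi_2(\Sym^\infty S^2)$, which is identified with $\pi_2(S^2) = \Z$ by \cite{DT}. This integer is additive in $\zeta$, since $\Sym^\infty S^2$ is an $H$-space under addition of cycles.

An individual point is not usually defined over $B$, so we average. Let $Z$ be a scheme and $P \in Z(A)$, and choose a finite normal extension $L'/L$ inside $\Omega$ over which $P$ is rational. Put
\[N_{L'}(P) = [L' : L]_{\mathrm{insep}} \sum_{\gamma \in \Aut(L'/L)} \gamma P,\]
and extend $N_{L'}$ additively. If $L'$ is enlarged to $L''$, this cycle is multiplied by $[L'' : L']$. When $Z$ is affine, $N_{L'}(P)$ is defined over $B$: its polynomial $\chi_f$ is the norm of $t - f(P)$, whose coefficients lie in $L \cap A = B$.

\begin{dfn}
The \emph{degree} is the homomorphism $d : \Z[W(A)] \to \Q$ given by
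\[d(P) = \frac{\deg N_{L'}(P)}{[L' : L]}.\]
\end{dfn}

\begin{prop}\label{key}
The degree has the following properties.
\begin{enumerate}[(i)]
\item $d(\iota) = 1$ and $d(\sigma \iota) = -1$.
\item If $\zeta \in \Z[W(A)]$ is the base change to $\Omega$ of a zero-cycle on $W_L$, then $d(\zeta) \in \Z$.
\item If $Y$ is smooth, $Q \in Y(A)$ and $\beta \in \Cor(Y, W)$, then $d(\beta(Q)) = 0$.
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) is Lemma \ref{sphere}. For (ii), we may assume that $\zeta$ comes from a closed point with residue field $L_0$. Then $\zeta$ is a sum of $[L_0 : L]$ points. It is defined over $B$, since $\chi_f^\zeta$ is the characteristic polynomial of $f$ acting on $L_0$. Each of its points $P$ satisfies $N_{L'}(P) = [L' : L_0] \zeta$, and so $d(\zeta) = \deg \zeta$.

For (iii), we may assume that $\beta$ is effective, say of degree $n$. Since $A$ is local, we may also assume that $Y$ is affine and connected. By \eqref{charpoly}, the fibre of $\beta$ at a geometric generic point is defined over $\OO(Y)$. Lemma \ref{multi} thus gives a continuous map
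\[\beta_* : \M(Y) \to \Sym^n \M(W),\]
characterized by \eqref{gauss} for the polynomials $\chi_f^\beta$.

Choose $L'$ such that $Q$ and all the points of $\beta(Q)$ are rational over it. Write $\zeta = N_{L'}(Q) = Q_1 + \cdots + Q_m$. Then $\beta(\zeta) = N_{L'}(\beta(Q))$, so $\beta(\zeta)$ is defined over $B$, and we must show that $\deg \beta(\zeta) = 0$. Let $\ol{\nu} \in \M(A)$ extend $\nu \in \M(B)$. By \eqref{charpoly} and Gauss's lemma,
\[|\chi_f^{\beta(\zeta)}|_{\nu, \rho} = \prod_i |\chi_f^\beta|_{Q_i^* \ol{\nu}, \rho}.\]
The uniqueness in Lemma \ref{multi} now identifies $\beta(\zeta)_*$ with the composite
\[\M(B) \xrightarrow{\zeta_*} \Sym^m \M(Y) \longrightarrow \Sym^{mn} \M(W),\]
where the second map is the additive extension of $\beta_*$. The middle space is contractible by Lemma \ref{contract}, so the degree vanishes.
\end{proof}

\section{The classification of flat sheaves}\label{flat}

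\begin{rec}
A presheaf with transfers is an additive functor from $\Cor_k^{\mathrm{op}}$ to $\La$-modules. We write $\Ltr(Z) = \Cor(-, Z) \ot \La$, also when $Z$ is singular. The tensor product is the convolution
\[(F \ot G)(U) = \int^{X, Y \in \Cor_k} \Cor(U, X \times Y) \ot_\Z F(X) \ot_\La G(Y).\]
It preserves colimits in each variable. For $X$ smooth there is a natural map
\[\Ltr(X) \ot \Ltr(Z) \to \Ltr(X \times Z),\]
which is an isomorphism if $Z$ is smooth. We write $\Tor_n(\Ltr(X), -)$ for the left derived functors of $\Ltr(X) \ot -$ on presheaves.

For the Nisnevich and \'etale topologies, sheafification preserves transfers and is exact. The tensor product of sheaves is the sheafified convolution, and sheafification is symmetric monoidal; see \cite[Lectures 6, 8 and 13]{MVW} and \cite[\S 10.3]{CD}. In each of these three categories, $F$ is \emph{flat} if $F \ot -$ is exact.

If $E$ is \'etale over $k$, then $\Cor(U, E \times Y) = \Cor(U \times E, Y)$. Thus $E$ is self-dual in $\Cor_k$, and
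\begin{equation}\label{dual}
\Ltr(E) \ot F \cong F(- \times E).
\end{equation}
In particular, $\Ltr(E)$ is flat in all three categories.
\end{rec}

Both theorems come from a single correspondence, which we now construct. Let $X$ be smooth and let $p \in X$ be any point. Choose an \'etale map $\lambda : X_0 \to \A^m$ on an open neighbourhood $X_0$ of $p$. In Notation \ref{rings}, take
\[V = X_0 \times \A^m, \qquad o = (p, 0).\]
Let $\pi \in X_0(R)$ and $h \in \A^m(R)$ be the two projections. Since $B$ is henselian, there is a unique point $\phi \in X_0(B)$ which is congruent to $\pi$ modulo the maximal ideal and satisfies
\[\lambda(\phi) = \lambda(\pi) + zh.\]
Its conjugate satisfies $\lambda(\sigma\phi) = \lambda(\pi) + (xy - z)h$. So $\phi \neq \sigma \phi$ if $m > 0$.

The ring $R$ is the colimit of the rings $\OO(U)$, where $U$ runs over the connected affine \'etale neighbourhoods of our geometric point of $\A^2 \times V$. Each $U$ has a canonical point $\eta \in U(A)$, lying over its generic point. For a presheaf $F$, put $F(R) = \varinjlim F(U)$. This is an \'etale stalk, so it is exact, and it is unchanged by Nisnevich or \'etale sheafification. Let $T_U = W \times_{\A^2} U$. For small enough $U$, the point $\phi$ comes from a morphism $T_U \to X$. The graph of $(\phi, \iota)$ then embeds $T_U$ in $U \times X \times W$ and defines a correspondence
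\[\Gamma \in \Cor(U, X \times W), \qquad \Gamma(\eta) = (\phi, \iota) + (\sigma\phi, \sigma\iota).\]

\begin{prop}\label{coker}
If $X$ is smooth of positive dimension, then the cokernel of
\[\mu_0 : \Ltr(X) \ot \Ltr(W) \to \Ltr(X \times W)\]
has an \'etale stalk which surjects onto $\La$.
\end{prop}
\begin{proof}
The cokernel commutes with extension of coefficients, so we may take $\La = \Z$. Choose $p$ so that $m > 0$. For $\alpha \in \Cor(U, X \times W)$, write
\[\alpha(\eta) = \sum_{\psi \in X(A)} \psi \times \alpha_\psi, \qquad \alpha_\psi \in \Z[W(A)].\]
The cycle $\alpha(\eta)$ is the base change of a zero-cycle on $(X \times W)_L$. Since $\phi$ is $L$-rational, $\alpha_\phi$ is the base change of a zero-cycle on $W_L$. By Proposition \ref{key}(ii), we get a homomorphism
\[\ell : \Ztr(X \times W)(R) \to \Z, \qquad \ell(\alpha) = d(\alpha_\phi).\]
As $\phi \neq \sigma \phi$, we have $\ell(\Gamma) = d(\iota) = 1$.

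The image of $\mu_0$ over $U$ is spanned by the composites $(\id_X \times \beta) \circ \alpha$, where $Y$ is smooth, $\alpha \in \Cor(U, X \times Y)$ and $\beta \in \Cor(Y, W)$. If $\alpha(\eta) = \sum_i n_i (\psi_i, Q_i)$, then the fibre of this composite at $\eta$ is
\[\sum_i n_i \, \psi_i \times \beta(Q_i).\]
So $\ell$ vanishes on the image of $\mu_0$, by Proposition \ref{key}(iii).
\end{proof}

To move this cokernel into every homological degree, introduce new variables $t_1, t_2, \dots$ and put
\[f_{j+1} = t_{j+1}(t_{j+1} - f_j), \qquad W_j = \{f_j = 0\} \subset \A^{3+j}.\]
Thus $W_0 = W$.

\begin{thm}\label{main}
Let $k$ be any field, $\La$ any nonzero commutative ring, and $X$ a smooth $k$-scheme. In each of the categories of presheaves, Nisnevich sheaves and \'etale sheaves with transfers, $\Ltr(X)$ is flat if and only if $X$ is \'etale over $k$. If $\dim X > 0$, then $\Ltr(X) \ot -$ fails to preserve the monomorphism $\Ltr(W_1) \to \Ltr(\A^4)$, and for every $n \geq 1$ the presheaf
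\[\Tor_n(\Ltr(X), \Ltr(W_{n+1}))\]
has nonzero Nisnevich and \'etale sheafifications.
\end{thm}
\begin{proof}
The \'etale case follows from \eqref{dual}, so suppose that $\dim X > 0$. The scheme $W_{j+1}$ is the union of two copies of $\A^{3+j}$ meeting along $W_j$. An integral subscheme of a union of two closed subschemes lies in one of them. Hence the sequence of presheaves
\[0 \to \Ltr(W_j) \to \Ltr(\A^{3+j})^{\oplus 2} \to \Ltr(W_{j+1}) \to 0\]
is exact, and so is the analogous sequence for the products of these schemes with $X$. The middle term is projective. Tensor the first sequence with $\Ltr(X)$, and compare it with the second using the maps
\[\mu_j : \Ltr(X) \ot \Ltr(W_j) \to \Ltr(X \times W_j).\]
The comparison is an isomorphism on middle terms. The snake lemma and the long exact sequence give
\begin{align*}
\ker \mu_{j+1} &\cong \coker \mu_j, \\
\Tor_1(\Ltr(X), \Ltr(W_{j+1})) &\cong \ker \mu_j, \\
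\Tor_{n+1}(\Ltr(X), \Ltr(W_{j+1})) &\cong \Tor_n(\Ltr(X), \Ltr(W_j)) \qquad (n \geq 1).
\end{align*}
Therefore
\[\Tor_n(\Ltr(X), \Ltr(W_{n+1})) \cong \ker \mu_1 \cong \coker \mu_0,\]
and this presheaf has a nonzero \'etale stalk by Proposition \ref{coker}. Finally, $\ker \mu_1$ is also the kernel of $\Ltr(X) \ot \Ltr(W_1) \to \Ltr(X) \ot \Ltr(\A^4)$.
\end{proof}

For sheaves which are not representable, we need a replacement for the fibre of a cycle. By Recollection \ref{fibres}, $Y \mapsto \La[Y(A)]$ is a symmetric monoidal functor on $\Cor_k$. Its colimit-preserving extension to presheaves is
\[\omega(F) = \int^{Y \in \Cor_k} \Z[Y(A)] \ot_\Z F(Y).\]
The universal property of Day convolution \cite{IK} says that such an extension is again symmetric monoidal, so
\[\omega(F \ot G) \cong \omega(F) \ot_\La \omega(G).\]
For $Q \in Y(A)$ and $s \in F(Y)$, we write $[Q, s]$ for the class of $Q \ot s$ in $\omega(F)$. The rule $s \mapsto [\eta, s]$ defines a natural map $F(R) \to \omega(F)$.

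\begin{obs}\label{kan}
There is an exact sequence of presheaves
\begin{equation}\label{kernel}
0 \to \Ltr(W) \to \Ltr(\A^3) \to \Ltr(\A^4),
\end{equation}
in which the last map is the graph of $f_0$ minus the graph of $0$. After applying $\omega$, the kernel of the last map is $\La[W(A)]$. The image of $\omega(\Ltr(W))$, on the other hand, is spanned by the cycles $\beta(Q)$ of Proposition \ref{key}(iii). For $\La = \Z$ or $\Q$, it does not contain $\iota$. So left Kan extension from smooth to singular schemes is not left exact, even with transfers and rational coefficients, and exactness statements about sheaves on all schemes cannot be transported along it.
\end{obs}

We'll need a way to recognize nonzero elements of $\omega(F)$. Let $T_U^\circ \subset T_U$ be the locus where $z - \sigma z$ is invertible. It is \'etale over $U$, hence smooth, and
\[\varinjlim \OO(T_U^\circ) = B^\circ, \qquad \text{where } B^\circ = B[(z - \sigma z)^{-1}].\]
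Put $F(B^\circ) = \varinjlim F(T_U^\circ)$.

\begin{lem}\label{trace}
Let $F$ be a presheaf with transfers, $Y$ a smooth scheme, $q \in Y(B)$ and $s \in F(Y)$. If $[q, s] = 0$ in $\omega(F) \ot \Q$, then $q^* s = 0$ in $F(B^\circ) \ot \Q$.
\end{lem}
\begin{proof}
For smooth $Z$, taking the geometric generic fibre embeds $\Ztr(Z)(B^\circ) \ot \Q$ in $\Q[Z(\Omega)]$. We claim that for $P \in Z(A)$, the average $N_{L'}(P)/[L' : L]$ lies in the image. Indeed, $P$ comes from a finite $B$-subalgebra $B' \subset A$. The image of $\Spec (B' \ot_B B^\circ)$ in $\Spec B^\circ \times Z$ is an integral closed subscheme, finite and surjective over $\Spec B^\circ$. It spreads out to a correspondence on some $T_U^\circ$, whose geometric generic fibre is a positive multiple of the average of $P$.

Averaging commutes with correspondences, so we have a map
\[\Z[Z(A)] \to \Ztr(Z)(B^\circ) \ot \Q\]
which is natural in $Z \in \Cor_k$. It takes a $B$-point to its graph. Taking the coend with $F$ gives a map $\omega(F) \to F(B^\circ) \ot \Q$ which sends $[q, s]$ to $q^* s$.
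\end{proof}

For the rest of the paper, $\La$ is torsion-free as an abelian group.

\begin{lem}\label{diagonal}
Let $F$ be a flat Nisnevich sheaf with transfers.
\begin{enumerate}[(i)]
\item If $Y' \to Y$ is a smooth surjection of smooth schemes, then $F(Y) \to F(Y')$ is injective.
\item For every smooth $X$ and every $s \in F(X)$, the section
\[\delta = \mathrm{pr}_1^* s - \mathrm{pr}_2^* s \in F(X \times X)\]
vanishes on an open neighbourhood of the diagonal.
\end{enumerate}
\end{lem}
\begin{proof}
Multiplication by a nonzero integer is a monomorphism of the unit object, hence of $F$. So $F$ embeds in $F \ot \Q$. The latter is a Nisnevich sheaf of $\Q$-vector spaces with transfers, and every such sheaf is an \'etale sheaf \cite[Lecture 14]{MVW}. Since smooth surjections have sections \'etale locally, (i) follows.

For (ii), fix $p \in X$ and form $\phi$ and $\Gamma$ as above. Regard $\Gamma$ as a section of $\Ltr(X) \ot \Ltr(\A^3)$ and $s$ as a map $\Ltr(X) \to F$, and put
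\[\xi = (s \ot \id)(\Gamma) \in (F \ot \Ltr(\A^3))(R).\]
Since $\Gamma$ is supported on $X \times W$, the last map of \eqref{kernel} kills $\xi$. By flatness, $\xi$ comes from $(F \ot \Ltr(W))(R)$. Now apply $\omega$. The image of $\xi$ in $\omega(F) \ot_\Z \Z[\A^3(A)]$ is
\[[\phi, s] \ot \iota + [\sigma\phi, s] \ot \sigma\iota.\]
Because $\omega$ is monoidal, this element comes from $\omega(F) \ot_\La \omega(\Ltr(W))$, so it is a sum of tensors whose second factors have the form $\beta(Q)$. Extend $d$ by zero to $\Z[\A^3(A)]$ and apply $\id \ot d$. Proposition \ref{key} gives
\[[\phi, s] - [\sigma\phi, s] = 0 \quad \text{in } \omega(F) \ot \Q.\]
The left side is $[q, \delta]$, where $q = (\phi, \sigma\phi)$. By Lemma \ref{trace} and the torsion-freeness of $F$, for small enough $U$ the section $\delta$ pulls back to zero along
\[q : T_U^\circ \to X_0 \times X_0.\]

This morphism is smooth. To see this, let $W^\circ \subset W$ be the smooth open set where $z - \sigma z$ is invertible. The map
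\[(\iota, \ \lambda(\pi) + zh, \ \lambda(\pi) + (\sigma z) h) : T_U^\circ \to W^\circ \times \A^m \times \A^m\]
is \'etale, since it differs from $(\iota, \lambda(\pi), h)$ by an automorphism of the target. So $(\lambda \times \lambda) \circ q$ is smooth, and hence so is $q$. By (i), $\delta$ vanishes on the image of $q$, which is open.

It remains to show that this image contains the point of the diagonal over $p$. The homomorphism $j_0 : B \to \kappa[[u,v]]$ from Lemma \ref{sphere} kills $h$, so it takes $\phi$, $\sigma\phi$ and $\pi$ to the same point, namely the constant point $p \in X(\kappa)$. It takes $z - \sigma z$ to $u^2 v^3 (w_0 - w_1) \neq 0$. It therefore defines a point of $T_U^\circ$, with values in the fraction field of $\kappa[[u,v]]$, which has the required image.
\end{proof}

\begin{thm}\label{class}
Let $k$ be any field and let $\La$ be torsion-free as an abelian group. A Nisnevich sheaf of $\La$-modules with transfers is flat if and only if it is a filtered colimit of sheaves $\Ltr(E)$ with $E$ \'etale over $k$.
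\end{thm}
\begin{proof}
Such colimits are flat by \eqref{dual} and the exactness of filtered colimits. Conversely, let $F$ be flat. For smooth $X$, let $X \to \pi_0 X$ be the universal map to an \'etale $k$-scheme; its geometric fibres are irreducible. We first show that
\begin{equation}\label{constant}
F(\pi_0 X) \to F(X) \quad \text{is bijective.}
\end{equation}

Put $E = \pi_0 X$. Let $s \in F(X)$, and let $D$ be an open neighbourhood of the diagonal on which the section $\delta$ of Lemma \ref{diagonal} vanishes. Consider
\[D' = \{(x_1, x_2, x_3) \in X \times_E X \times_E X : (x_1, x_3) \in D, \ (x_2, x_3) \in D\}.\]
The projection of $D'$ to the first two factors $X \times_E X$ is smooth. It is surjective because two nonempty open subsets of a geometric fibre of $X \to E$ must meet. On $D'$ we have
\[\delta(x_1, x_2) = \delta(x_1, x_3) - \delta(x_2, x_3) = 0.\]
So $\delta$ vanishes on $X \times_E X$, by Lemma \ref{diagonal}(i). If $X \to E$ has a section $e$, it follows that $s$ is the pullback of $e^* s$. This proves \eqref{constant} in that case.

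In general, there is a finite Galois extension $k'/k$, with group $G$, such that $X_{k'} \to \pi_0(X_{k'}) = E_{k'}$ has a section. For connected smooth $Y$, the module $\Ltr(\Spec k')(Y)$ is the permutation module on the transitive $G$-set of components of $Y_{k'}$. Hence the sequence
\[0 \to \Ltr(\Spec k) \to \Ltr(\Spec k') \xrightarrow{(\gamma - 1)_\gamma} \bigoplus_{\gamma \in G} \Ltr(\Spec k')\]
is exact, where the first map is the transpose of the structure morphism. Tensoring with $F$ and using \eqref{dual}, we find that $F(Y) = F(Y_{k'})^G$ for all smooth $Y$. So \eqref{constant} for $X$ follows from \eqref{constant} for $X_{k'}$ by taking invariants.

Let $i : \mathcal{E} \to \Cor_k$ be the inclusion of the full subcategory of \'etale schemes, and let $i_!$ be the left Kan extension of presheaves along $i$. It is symmetric monoidal for the convolution products. Since $\Cor(X, E) = \Cor(\pi_0 X, E)$ for all $E \in \mathcal{E}$, we have $(i_! N)(X) = N(\pi_0 X)$. Thus $i_!$ is exact, and \eqref{constant} says that $F \cong i_! M$, where $M$ is the restriction of $F$ to $\mathcal{E}$.

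Evaluation at $\Spec k$ is exact on Nisnevich sheaves and is unchanged by sheafification. The flatness of $F$ therefore makes the functor
\[N \mapsto (F \ot i_! N)(\Spec k) \cong (M \ot N)(\Spec k) \cong \int^{E \in \mathcal{E}} M(E) \ot_\La N(E^\vee)\]
exact on presheaves on $\mathcal{E}$. Here $E \mapsto E^\vee$ is the self-duality of $\mathcal{E}$ given by transposing correspondences, so every covariant additive functor from $\mathcal{E}$ to $\La$-modules has the form $E \mapsto N(E^\vee)$. In other words, $M$ is a flat module over the additive category $\mathcal{E} \ot \La$. A flat module over a small additive category is a filtered colimit of representable modules \cite{OR}. Applying $i_!$ to such a presentation of $M$ completes the proof.
\end{proof}

\begin{obs}
If $k$ is separably closed, Theorem \ref{class} says that the flat Nisnevich sheaves with transfers are the constant sheaves on flat $\La$-modules. Over any field, a map $\Ltr(E) \to \Ltr(\A^1)$ with $E$ \'etale lands in the subsheaf of cycles whose support has finite image in $\A^1$. This subsheaf does not contain the identity of $\A^1$, so $\Ltr(\A^1)$ is not a quotient of any flat Nisnevich sheaf with transfers.
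\end{obs}

\end{document}
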